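\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mdframed}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{result}{Result}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\MM}{\mathsf{MM}}
\newcommand{\VC}{\mathsf{VC}}
\newcommand{\EDCS}{\mathrm{EDCS}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Coresets Meet the Maximum Principle:\\
A Short Proof for Matching and Vertex Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose the edges of a massive graph are scattered at random over many machines.
Assadi, Bateni, Bernstein, Mirrokni, and Stein [SODA 2019] proved that each machine can
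shrink its share to size $\widetilde O(n)$, without any communication, so that together
the summaries yield a $(3/2+\eps)$-approximate maximum matching and a
$(2+\eps)$-approximate minimum vertex cover.

We give a short proof of this theorem, for general graphs and with high probability, from
the Chernoff bound and the Tutte--Berge formula. The idea is to soften the threshold in the
definition of an edge degree constrained subgraph (EDCS). That all machines then compute
nearly the same degrees follows by looking at a single vertex, the one with the largest
error. The proof also lowers the size of the summaries from $O(\eps^{-6}n\log^7 n)$ to
$O(\eps^{-2}n\log n)$.
\end{abstract}

\section{Introduction}

A graph that is too large for one machine is often processed by splitting it into pieces,
summarizing each piece, and solving the problem on the summaries. A good way of summarizing
gives algorithms in the streaming, massively parallel (MPC), and simultaneous communication
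models at once. The main result of Assadi, Bateni, Bernstein, Mirrokni, and
Stein~\cite{ABBMS} is such a summary for maximum matching and minimum vertex cover. This
paper gives a simpler, self-contained proof of that result.

\subsection{Randomized Composable Coresets}

A \emph{random $k$-partition} of a graph $G(V,E)$ assigns each edge, independently and
uniformly, to one of $k$ graphs $G_1,\dots,G_k$ on the vertex set $V$.

\begin{definition}[\cite{MZ,AK}]
Consider an algorithm that, given only $G_i$, returns a subgraph $C_i\subseteq G_i$, and let
$C:=\bigcup_i C_i$. It is an \emph{$\alpha$-approximate randomized composable coreset} for
matching if, for every $G$, a maximum matching of $C$ is with high probability an
$\alpha$-approximate maximum matching of $G$.

For vertex cover, as in~\cite{AK,ABBMS}, the algorithm also returns a set $W_i$ of
\emph{fixed vertices}. The requirement is that, with high probability, $\bigcup_i W_i$
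together with a minimum vertex cover of $C$ is an $\alpha$-approximate minimum vertex cover
of $G$. The \emph{size} of the coreset is the number of edges and fixed vertices returned on
one piece.
\end{definition}

\subsection{Our Result}

We prove the following, which is Result~1 of~\cite{ABBMS} with a better size bound.

\begin{mdframed}
\begin{result}\label{res:main}
For every $\eps\in(0,1)$, general $n$-vertex graphs admit randomized composable coresets of
size $O(\eps^{-2}n\log n)$ that are $(3/2+\eps)$-approximate for maximum matching and
$(2+\eps)$-approximate for minimum vertex cover. For every $k$, the failure probability is
at most $2/n^9$.
\end{result}
\end{mdframed}

Theorem~\ref{thm:main} proves this. The formal statements in~\cite{ABBMS} (Theorems~5 and~6
there) say in addition that \emph{every} edge degree constrained subgraph (EDCS) with
suitable parameters can serve as the coreset. Theorem~\ref{thm:any} recovers this as well,
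for a wider range of parameters, using one more short lemma. The streaming, two-round MPC,
and simultaneous communication corollaries of~\cite{ABBMS} therefore follow as before. Their
second result, an $O(\log\log n)$-round MPC algorithm, is a separate theorem that we do not
treat.

\subsection{Our Techniques}

An EDCS~\cite{BS15} must contain an edge if the degrees of its endpoints in the EDCS sum to
less than $(1-\lambda)\beta$, and must omit it if they sum to more than $\beta$. In between,
either choice is allowed. Most of the work in~\cite{ABBMS} goes into showing that, despite
this freedom, a vertex gets nearly the same degree on all machines.

We remove the freedom. Each edge gets a weight in $[0,1]$ that is a fixed nonincreasing
function of the sum of the weighted degrees of its endpoints. Now compare the resulting
degrees with any prediction $y$, and let $v$ be the vertex where the prediction is worst, say
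too low. No neighbor of $v$ errs by more in the other direction, so every edge at $v$ has at
least its predicted degree sum, and hence at most its predicted weight. Thus the degree of
$v$ exceeds $y(v)$ by no more than the sum of the predicted weights at $v$ does. If $y$ is
chosen before the partition, that sum is controlled by a Chernoff bound.

Once the degrees agree, both approximation ratios come from one inequality: the weight
between any two vertex sets $X$ and $Y$ is at most $\beta(|X|+|Y|)/4$.

\paragraph{Comparison of techniques.}
The simplest earlier proof that we know has two halves. The first, from~\cite{ABBMS}, builds
an EDCS of $G$ by local search, shows that it restricts to an EDCS of each piece, and passes
to the EDCS actually computed through a Degree Distribution Lemma, which is proved by
repeatedly growing a vertex set along alternating paths. We keep the idea of comparing all
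pieces with one reference object defined on $G$. The argument of the previous paragraphs
replaces the rest, and Result~\ref{res:main} needs no Degree Distribution Lemma.

The second half is the theorem of Bernstein and Stein~\cite{BS15,BS16} that an EDCS contains
a $(3/2+\eps)$-approximate matching, which~\cite{ABBMS} uses as a black box. Assadi and
Bernstein~\cite{AB19} simplified its proof by reducing to bipartite graphs with the Lov\'asz
Local Lemma. Behnezhad~\cite{Beh} gave a proof through the Gallai--Edmonds decomposition and
a classification of augmenting paths. Our Claim~\ref{clm:density} is a weighted, linear form
of the counting inequality in these papers. As in~\cite{Beh}, we single out one vertex in
each odd component and apply the inequality twice. The difference is that we choose this
vertex using the optimal matching of $G$, which makes augmenting paths unnecessary.

\subsection{Related Work}

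Randomized composable coresets are due to Mirrokni and Zadimoghaddam~\cite{MZ}. Assadi and
Khanna~\cite{AK} first used them for matching and vertex cover, and showed that a constant
ratio requires size $\Omega(n)$. Kapralov, Maystre, and Tardos~\cite{KMT} used a balanced
fractional solution with sparse support, the matching skeleton of~\cite{GKK}, as a coreset.
It has at most $n-1$ edges and ratio $2+o(1)$ on bipartite graphs. Our coreset is also a
sparse support of a canonical fractional solution.

Regularization is a known way to make fractional matchings stable~\cite{JJST,CST}. Our
comparison argument is an instance of the classical discrete maximum principle, and
$\ell_\infty$ estimates for a related system of degree equations appear in~\cite{CDS}.

For random-order streams, better space and approximation bounds are now
known~\cite{Ber20,AB21}, including a recent approximation scheme that uses regularized vertex
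prices~\cite{FHM}. These algorithms filter later edges using earlier ones, so they do not
give coresets, where the pieces are processed independently.

\section{Preliminaries}

\paragraph{Notation.}
All graphs are simple and have the same vertex set $V$, with $n:=|V|\ge2$. We identify a
graph with its edge set, and write $\MM(\cdot)$ and $\VC(\cdot)$ for the sizes of a maximum
matching and a minimum vertex cover. For $y\in\mathbb R^V$ and an edge $e=uv$, let
$y(e):=y(u)+y(v)$. A \emph{weighting} of a graph $F$ is a vector $x\in[0,1]^F$, extended by
zero to all other pairs of vertices. Its degrees are $d_x(v):=\sum_{e\ni v}x_e$.

Throughout, $\eps\in(0,1)$ and the parameters satisfy
\begin{equation}\label{eq:params}
\delta:=\eps/40,\qquad \beta\ge 36\,\delta^{-2}\ln n,\qquad 0<\lambda\le\delta .
\end{equation}

\subsection{Two Standard Facts}

\begin{proposition}[Chernoff bound]\label{prop:chernoff}
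If $Z$ is a sum of independent random variables with values in $[0,1]$ and
$\mathbb E Z\le\beta$, then
$\Pr(|Z-\mathbb EZ|>\delta\beta)\le 2\exp(-\delta^2\beta/3)$.
\end{proposition}

\begin{proposition}[Tutte--Berge formula~\cite{Berge}]\label{prop:tb}
For every graph $C$ there is a set $S\subseteq V$ such that
$\MM(C)=|S|+\sum_K\lfloor |K|/2\rfloor$, where $K$ ranges over the vertex sets of the
connected components of $C-S$.
\end{proposition}

\subsection{Fractional Edge Degree Constrained Subgraphs}

\begin{definition}
A weighting $x$ of $F$ is a \emph{fractional EDCS} of $F$ if, for every $e\in F$:
\begin{enumerate}
\item[\textup{(P1)}] if $x_e>0$, then $d_x(e)\le\beta$;
\item[\textup{(P2)}] if $x_e<1$, then $d_x(e)\ge(1-\lambda)\beta$.
\end{enumerate}
\end{definition}

When all weights are $0$ or $1$, this is exactly an $\EDCS(F,\beta,(1-\lambda)\beta)$ in the
sense of~\cite{BS15}. By (P1), all degrees in a fractional EDCS are at most $\beta$. We use
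no previously known property of the EDCS.

\section{EDCS with a Soft Threshold}\label{sec:soft}

Let $\varphi:\mathbb R\to[0,1]$ be the continuous function that equals $1$ on
$(-\infty,(1-\lambda)\beta]$, equals $0$ on $[\beta,\infty)$, and is linear in between. For
a graph $F$ and a vector $y\in\mathbb R^V$, define $\Phi_F y\in\mathbb R^V$ by
\[
(\Phi_F y)(v):=\sum_{e\in F:\ e\ni v}\varphi(y(e)).
\]
If $a=\Phi_F a$, then the weighting $x_e:=\varphi(a(e))$ has $d_x=a$, and so it satisfies
(P1) and (P2). We call it a \emph{soft EDCS} of $F$. The case $p=1$ of the next lemma shows
that one exists.

\begin{lemma}\label{lem:exists}
For every graph $F$ and every $p\in(0,1]$, there is $y\in[0,\beta]^V$ with $y=p\,\Phi_F y$.
\end{lemma}

\begin{proof}
Let $x$ minimize the following function over $[0,1]^F$:
\begin{equation}\label{eq:qp}
\frac p2\sum_{v\in V}d_x(v)^2+\sum_{e\in F}\Big(\frac{\lambda\beta}{2}\,x_e^2-\beta x_e\Big),
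\end{equation}
and put $y:=p\,d_x\ge0$. The partial derivative in $x_e$ is $y(e)+\lambda\beta x_e-\beta$.
It is zero if $0<x_e<1$, nonnegative if $x_e=0$, and nonpositive if $x_e=1$. In each case
$x_e=\varphi(y(e))$, so $y=p\,\Phi_Fy$. Finally, $y(v)>\beta$ is impossible, as it would
force $x_e=0$ for all $e\ni v$.
\end{proof}

Without the terms $x_e^2$, the function~\eqref{eq:qp} is essentially the potential used to
construct an ordinary EDCS in~\cite{ABBMS}.

\subsection{Comparison Lemma}

The key fact is that any vector that nearly solves the equation $a=\Phi_Fa$ is near its
exact solution.

\begin{lemma}[Comparison Lemma]\label{lem:compare}
If $a=\Phi_Fa$, then $\norm{a-y}_\infty\le\norm{\Phi_Fy-y}_\infty$ for every
$y\in\mathbb R^V$.
\end{lemma}

\begin{proof}
Let $v$ maximize $|a(v)-y(v)|$, and suppose that $a(v)\ge y(v)$. For every edge $e=uv$ we
have $a(v)-y(v)\ge y(u)-a(u)$, that is, $a(e)\ge y(e)$. Since $\varphi$ is nonincreasing,
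\[
y(v)\le a(v)=(\Phi_Fa)(v)\le(\Phi_Fy)(v).
\]
If $a(v)\le y(v)$, all these inequalities are reversed. Either way, $a(v)$ lies between
$y(v)$ and $(\Phi_Fy)(v)$.
\end{proof}

\subsection{Soft EDCS in Random $k$-Partitions}

The next lemma is the only place where we use randomness.

\begin{lemma}\label{lem:agree}
Let $G_1,\dots,G_k$ be a random $k$-partition of $G$, and let $a_i$ be the degree vector of
a soft EDCS of $G_i$. With probability at least $1-2/n^9$, we have
$\norm{a_i-a_j}_\infty\le2\delta\beta$ for all $i,j$.
\end{lemma}

\begin{proof}
Before drawing the partition, use Lemma~\ref{lem:exists} to fix $y\in[0,\beta]^V$ with
$y=\frac1k\Phi_Gy$. For each $i$ and $v$,
\[
(\Phi_{G_i}y)(v)=\sum_{e\in G:\ e\ni v}\varphi(y(e))\cdot\mathbf 1[e\in G_i]
\]
is a sum of independent variables in $[0,1]$, and its mean is $y(v)\le\beta$. By
Proposition~\ref{prop:chernoff} and~\eqref{eq:params}, it differs from $y(v)$ by more than
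$\delta\beta$ with probability at most $2/n^{12}$. For $k\le n^2$, a union bound shows that,
with probability at least $1-2/n^9$, we have $\norm{\Phi_{G_i}y-y}_\infty\le\delta\beta$ for
all $i$.\footnote{The same holds in the degenerate case $k>n^2$. There $y(v)\le n/k<1$ and
$\delta\beta\ge12$, so such a deviation requires $v$ to have at least $12$ edges in $G_i$.
This happens for some $i$ and $v$ with probability at most $kn(n/k)^{12}\le n^{-9}$.}
Lemma~\ref{lem:compare} then gives $\norm{a_i-y}_\infty\le\delta\beta$ for all $i$.
\end{proof}

\section{Composing Fractional EDCSs}\label{sec:compose}

We now show that agreement of degrees implies both approximation guarantees.

\begin{lemma}[Composition Lemma]\label{lem:compose}
Let $G_1,\dots,G_k$ be any partition of the edges of $G$. Let $x_i$ be a fractional EDCS of
$G_i$, and suppose that $\norm{d_{x_i}-d_{x_1}}_\infty\le4\delta\beta$ for all $i$. Let $C$
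be the union of the supports of the $x_i$, and let $W$ be the set of vertices $v$ with
$d_{x_i}(v)\ge(1-\delta)\beta/2$ for some $i$. Then:
\begin{enumerate}
\item[\textup{(a)}] for every vertex cover $T$ of $C$, the set $W\cup T$ is a vertex cover
of $G$ of size at most $(2+\eps)|T|$;
\item[\textup{(b)}] $\MM(G)\le(3/2+\eps)\,\MM(C)$.
\end{enumerate}
\end{lemma}

In the rest of this section we write $x:=x_1$ and $d:=d_{x_1}$. An edge of $G\setminus C$
has weight zero in its own piece, so (P2) applies to it there. Passing from the degrees of
that piece to $d$ loses at most $4\delta\beta$ per vertex, and the same is true for the
vertices of $W$. Since $\lambda\le\delta$ and $9\delta\le\eps/4$, we get
\begin{align}
d(e)&\ge(1-\eps/4)\,\beta &&\text{for all } e\in G\setminus C,\label{eq:missing}\\
d(v)&\ge(1-\eps/4)\,\beta/2 &&\text{for all } v\in W.\label{eq:fixed}
\end{align}
We set these lower bounds against one upper bound. For $X,Y\subseteq V$, not necessarily
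disjoint, let $x(X,Y):=\sum_{u\in X}\sum_{v\in Y}x_{uv}$. In particular,
$x(X,V)=\sum_{u\in X}d(u)$.

\begin{claim}\label{clm:density}
For all $X,Y\subseteq V$, we have $x(X,Y)\le\frac\beta4(|X|+|Y|)$.
\end{claim}

\begin{proof}
If $x_{uv}>0$, then (P1) gives
$\frac4\beta\le\frac4{d(u)+d(v)}\le\frac1{d(u)}+\frac1{d(v)}$. Multiply by $x_{uv}$ and sum
over all such pairs $(u,v)\in X\times Y$. The terms $x_{uv}/d(u)$ add up to at most $1$ for
each $u\in X$, and the terms $x_{uv}/d(v)$ add up to at most $1$ for each $v\in Y$.
\end{proof}

\subsection{Vertex Cover: Proof of Lemma~\ref{lem:compose}(a)}

\begin{proof}
By (P2) in its own piece, every edge of $G\setminus C$ has an endpoint in $W$. Hence
$W\cup T$ covers $G$. Let $U:=W\setminus T$. Every edge of $C$ at a vertex of $U$ has its
other endpoint in $T$, so~\eqref{eq:fixed} and Claim~\ref{clm:density} give
\[
(1-\eps/4)\,\frac\beta2\,|U|\le x(U,V)=x(U,T)\le\frac\beta4\,(|U|+|T|).
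\]
Thus $|U|\le|T|/(1-\eps/2)\le(1+\eps)|T|$.
\end{proof}

\subsection{Matching: Proof of Lemma~\ref{lem:compose}(b)}

The Tutte--Berge formula lets us charge the gap $\MM(G)-\MM(C)$ to edges of an optimal
matching that are missing from $C$. We then count the weight at their endpoints, as above.

\begin{proof}
Let $M$ be a maximum matching of $G$, and let $S$ be given by Proposition~\ref{prop:tb} for
$C$. Each odd component of $C-S$ has a vertex that $M$ does not match inside that component.
Choose one and call it the \emph{root}. Let $R$ be the set of roots and
$B:=V\setminus(S\cup R)$. Then
\begin{equation}\label{eq:tb}
2\,\MM(C)=2|S|+|B|.
\end{equation}
Let $X$ be the set of roots that $M$ matches to a vertex outside $S$, and let
$Y\subseteq R\cup B$ be the set of their partners. Thus $|Y|=|X|$, and the two sets may
intersect. The matching $M$ covers at most $|S|+|X|$ roots and at most $|S|+|B|$ other
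vertices, so by~\eqref{eq:tb},
\begin{equation}\label{eq:gap}
2\,\MM(G)\le2\,\MM(C)+|X|.
\end{equation}

It remains to bound $|X|$. By the choice of roots, the edge of $M$ at any vertex of $X$
joins two different components of $C-S$, so it is not in $C$. Summing~\eqref{eq:missing}
over the vertices of $X$ gives the first line below. In $C$, no two roots are adjacent, and
each vertex of $B$ is adjacent to at most one root. Hence $x(R,R)=0$ and $x(R,B)\le|B|$,
which gives the second line:
\begin{align*}
(1-\eps/4)\,\beta\,|X|
&\le x(X,V)+x(Y,V)\\
&\le x(X,S)+x(Y,S\cup B)+2|B|\\
&\le\frac\beta4\,\big(2|X|+2|S|+|B|\big)+2|B|
   \tag{by Claim~\ref{clm:density}}\\
&\le\frac\beta2\,|X|+\Big(\frac\beta2+4\Big)\MM(C).
   \tag{by Eq.~\ref{eq:tb}}
\end{align*}
Since $\beta\ge16/\eps$, we obtain
$|X|\le\frac{1+\eps/2}{1-\eps/2}\,\MM(C)\le(1+2\eps)\,\MM(C)$. Substituting this
in~\eqref{eq:gap} completes the proof.
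\end{proof}

\section{The Coresets for Matching and Vertex Cover}

\subsection{Soft EDCS as a Coreset}

A soft EDCS has small total weight, but the weight may be spread over many edges. To make it
sparse, we move to an extreme point with the same degrees.

\begin{mdframed}
\textbf{The coreset of a graph $F$.}
\begin{enumerate}
\item Compute a soft EDCS $x^\circ$ of $F$ by minimizing~\eqref{eq:qp} with $p=1$.
\item Consider the polytope of weightings of $F$ that have the same degrees as $x^\circ$ and
agree with $x^\circ$ wherever $x^\circ_e\in\{0,1\}$. Let $x$ be any extreme point of it.
\item Return the support of $x$. For vertex cover, also fix every vertex $v$ with
$d_x(v)\ge(1-\delta)\beta/2$.
\end{enumerate}
\end{mdframed}

With $\lambda=\delta$ and $\beta=\lceil36\,\delta^{-2}\ln n\rceil$, the following theorem is
Result~\ref{res:main}.

\begin{theorem}\label{thm:main}
The coreset above has size $O(n\beta)$. For every graph $G$ and every $k$, with probability
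at least $1-2/n^9$ over a random $k$-partition, it is $(3/2+\eps)$-approximate for maximum
matching and $(2+\eps)$-approximate for minimum vertex cover.
\end{theorem}

\begin{proof}
Step~2 changes no degree and no weight that equals $0$ or $1$, so $x$ is still a fractional
EDCS. Its degrees are at most $\beta$, so at most $n\beta/2$ edges have weight $1$. At most
$n$ edges have weight strictly between $0$ and $1$. Otherwise their incidence vectors in
$\mathbb R^V$ would be linearly dependent, and we could move $x$ in both directions along
the dependency without leaving the polytope. This proves the size bound.

By Lemma~\ref{lem:agree}, with probability at least $1-2/n^9$, the weightings computed on
$G_1,\dots,G_k$ satisfy the hypothesis of Lemma~\ref{lem:compose}. That lemma gives both
ratios, since $\VC(C)\le\VC(G)$.
\end{proof}

\begin{remark}
The coreset is deterministic and does not depend on $k$. For rational parameters it can be
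computed in polynomial time, since Step~1 is a convex quadratic program~\cite{KTK} and
Step~2 is linear programming. If the final cover must also be found in polynomial time,
taking a $2$-approximate $T$ in Lemma~\ref{lem:compose}(a) gives ratio $4+2\eps$, as
in~\cite{ABBMS}.
\end{remark}

\subsection{Extension to an Arbitrary EDCS}

The proof of Result~\ref{res:main} is complete. We finish by showing that the machines may
instead use any ordinary EDCS, as they do in~\cite{ABBMS}. Let $r:=\lceil\log_2n\rceil$.

\begin{theorem}\label{thm:any}
Assume~\eqref{eq:params} and $\lambda\le\delta^2/(8r)$. For every $G$ and $k$, the following
holds with probability at least $1-2/n^9$ over a random $k$-partition. For every choice of
an $\EDCS(G_i,\beta,(1-\lambda)\beta)$ $C_i$ in each piece, the graphs $C_i$ form a
$(3/2+\eps)$-approximate coreset for matching. With the vertices of degree at least
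$(1-\delta)\beta/2$ in $C_i$ fixed, they form a $(2+\eps)$-approximate coreset for vertex
cover. The size is $O(n\beta)$.
\end{theorem}

This range includes the choice $\lambda=\Theta(\eps^2/\log^2n)$,
$\beta=\Theta(\eps^{-6}\log^7n)$ of~\cite{ABBMS}. It also includes every
$\EDCS(G_i,\beta,\beta-1)$ with $\beta=\lceil36\,\delta^{-2}\ln n\rceil$.

We only need to compare an arbitrary EDCS with a soft one. The next lemma does this. It
sharpens the Degree Distribution Lemma of~\cite{ABBMS} by a factor of order $\sqrt{\log n}$,
and its proof is one moment computation.

\begin{lemma}\label{lem:moment}
Any two fractional EDCSs $x,x'$ of a graph $F$ satisfy
$\norm{d_x-d_{x'}}_\infty\le\beta\sqrt{8r\lambda}$.
\end{lemma}

\begin{proof}
Put $z:=x-x'$ and $f:=d_x-d_{x'}$. Then $f(v)=\sum_{e\ni v}z_e$ and
$\sum_{e\ni v}|z_e|\le2\beta$. If $z_e>0$, then $x_e>0$ and $x'_e<1$, so
$f(e)\le\lambda\beta$ by (P1) and (P2). Symmetrically, $z_e<0$ implies
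$f(e)\ge-\lambda\beta$. Thus $z_ef(e)\le\lambda\beta|z_e|$ for every edge $e$.

For real $s$ and $t$, the mean value theorem between $-t$ and $s$ gives
$s^{2r-1}+t^{2r-1}=(s+t)\rho$ for some $\rho$ with $0\le\rho\le2r(s^{2r-2}+t^{2r-2})$.
Therefore
\begin{align*}
\sum_vf(v)^{2r}
&=\sum_{e=uv\in F}z_e\big(f(u)^{2r-1}+f(v)^{2r-1}\big)\\
&\le2r\lambda\beta\sum_{e=uv\in F}|z_e|\big(f(u)^{2r-2}+f(v)^{2r-2}\big)
\le4r\lambda\beta^2\sum_vf(v)^{2r-2}.
\end{align*}
By H\"older's inequality, the last sum is at most $n^{1/r}\norm f_{2r}^{2r-2}$, and
$n^{1/r}\le2$. Hence $\norm f_\infty^2\le\norm f_{2r}^2\le8r\lambda\beta^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:any}]
By Lemma~\ref{lem:moment}, the degrees of $C_i$ are within $\delta\beta$ of those of a soft
EDCS of $G_i$. On the event of Lemma~\ref{lem:agree}, the degrees of $C_i$ and $C_1$
therefore differ by at most $4\delta\beta$, and Lemma~\ref{lem:compose} gives both ratios.
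By (P1), each $C_i$ has at most $n\beta/2$ edges.
\end{proof}

\end{document}
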